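\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof:}\ }
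\newcommand{\eop}{\hfill$\square$\par}

\title{A Short Proof of Vasiu's Cases\\ of the Mumford--Tate Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{ABSTRACT.} Vasiu proved the Mumford--Tate conjecture for abelian varieties over number fields under a hypothesis on the types of the simple factors of the adjoint Shimura pair. We give a short proof of his theorem. The main point is that Faltings's theorem can be applied to derived groups, once a construction of Deligne is suitably normalized and the Hodge--Tate cocharacters at all $p$-adic embeddings are taken into account. This replaces the embeddings into unitary Shimura varieties. It also reproves Commelin's theorem on products of abelian varieties over number fields.

\bigskip
\centerline{\large Contents}
\smallskip
\noindent 1. Introduction\\
2. Admissible modules and the proof of Theorem 1.3.1\\
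3. Frobenius tori and non-special $A_n$ types\\
4. The proof of the Main Theorem\\
References

\section*{1. Introduction}

Fields of definition of characteristic $0$ are subfields of $\C$. The group $\Gamma:=\Aut(\C)$ acts on the complexification of every object defined over $\Q$. Abelian varieties are taken up to isogeny, so their groups of homomorphisms are $\Q$-vector spaces.

\sub{1.1. The conjecture.} Let $A$ be an abelian variety over a number field $E$. Let $W_A:=H_1(A(\C),\Q)$, with Hodge structure $h_A$. Let $\mu_A$ be the cocharacter of weight $1$ on $W_A^{-1,0}\cong\Lie(A_\C)$ and of weight $0$ on $W_A^{0,-1}$. The \emph{Mumford--Tate group} $H_A$ is the smallest $\Q$-subgroup of $\GL(W_A)$ through which $\mu_A$ factors. For a prime $p$, let $G_{A,p}$ be the identity component of the Zariski closure of the image of $\Gal(\Qb/E)$ acting on the Tate module $W_A\otimes\Q_p$. Neither group changes under finite extensions of $E$, and we make such extensions freely.

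\sub{1.1.1. Conjecture.} \emph{For every prime $p$ we have $G_{A,p}=H_{A,\Q_p}$.}

\medskip
We use the following five theorems. Each of them is also an input of [Va].

\sub{1.1.2. Theorem (Deligne).} \emph{We have $G_{A,p}\subseteq H_{A,\Q_p}$. This holds more generally if $E$ is finitely generated over $\Q$ (see [De3, Prop. 2.9 and Thm. 2.11]).}

\sub{1.1.3. Theorem (Faltings).} \emph{The group $G_{A,p}$ is reductive. Its commutant in $\End(W_A\otimes\Q_p)$ is $\End(A_\C)\otimes\Q_p$, which is also the commutant of $H_{A,\Q_p}$ (see [Fa]).}

\sub{1.1.4. Theorem (Blasius).} \emph{For every embedding $\Qb\hookrightarrow\Qb_p$, the $p$-adic de Rham comparison isomorphism takes the \'etale component of a Hodge class on a power of $A$ to its de Rham component (see [Bl, Thm. 0.3]).}

\sub{1.1.5. Theorem (Serre).} \emph{The rank of $G_{A,p}$ is independent of $p$. If $E$ is large enough, then for every $p$ the Galois image lies in $G_{A,p}(\Q_p)$, and for a set of primes $v$ of $E$ of density $1$ the Frobenius at $v$ generates a Zariski dense subgroup of a maximal torus of $G_{A,p}$ (see [Se2] and [Ch, Cor. 3.8 and Thm. 3.10]).}

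\sub{1.1.6. Theorem (Pink).} \emph{Each simple factor of $\Lie(G_{A,p}^{\der})\otimes\Qb_p$ is classical, and its non-trivial simple submodules in $W_A\otimes\Qb_p$ are minuscule (see [Pi, Cor. 5.11]).}

\sub{1.2. Notations and Shimura types.} Write $\Lie(H_A)=\fz\oplus\fs$, where $\fz$ is the center and $\fs$ is the derived algebra. We identify the differential $d\mu_A$ with the projector of $W_{A,\C}$ onto $W_A^{-1,0}$, and we write
$$d\mu_A=z+x,\qquad z\in\fz_\C,\quad x\in\fs_\C.$$
The following two properties are standard.
\begin{itemize}
\item[\textbf{(i)}] The eigenvalues of the semisimple operator $\ad(x)$ lie in $\{-1,0,1\}$, we have $\bar x=-x$, and $\Ad h_A(i)$ is a Cartan involution of $\fs_\R$.
\item[\textbf{(ii)}] The cocharacters $\tau\mu_A$ with $\tau\in\Gamma$ generate $H_{A,\C}$. Thus the elements $\tau z$ span $\fz_\C$, and in each simple factor of $\fs_\C$ some $\tau x$ has non-zero image.
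\end{itemize}

The letter $\iota$ denotes an isomorphism $\Qb_p\to\C$ for some prime $p$. Let $G_{A,\iota}\subseteq H_{A,\C}$ be the extension of $G_{A,p}$ via $\iota$, and let
$$\fg_\iota:=\Lie(G_{A,\iota}^{\der})\subseteq\fs_\C.$$
For $\tau\in\Gamma$ we have $G_{A,\tau\iota}=\tau G_{A,\iota}$.

Let $\prod_{j\in J}(H_j,X_j)$ be the decomposition into $\Q$-simple factors of the adjoint Shimura pair defined by $(H_A,h_A)$. The group $\Gamma$ permutes the simple factors of $\Lie(H_j)_\C$ transitively. Let $\ff$ be one of them. Each non-zero image of an element $\tau x$ in $\ff$ is conjugate to a minuscule fundamental coweight $\varpi_s^\vee$, and we then say that the vertex $s$ \emph{occurs}. We number vertices as in [Bou].

The pair $(H_j,X_j)$ is of type $A_n$, $B_n$, or $C_n$ if $\ff$ is so. For $B_n$ only the vertex $1$ occurs, and for $C_n$ only the vertex $n$. If $\ff$ is of type $D_n$ with $n\ge5$, the type is $D_n^\R$ if only the vertex $1$ occurs, and is $D_n^\HH$ if only vertices in $\{n-1,n\}$ occur. If $\ff$ is of type $D_4$, the type is $D_4^\R$ if exactly one vertex occurs (we number it $1$), and is $D_4^\HH$ if exactly two occur (we number them $3$ and $4$). The type is \emph{non-inner} if the stabilizer of $\ff$ in $\Gamma$ acts non-trivially on the Dynkin diagram of $\ff$. The \emph{non-special} $A_n$ types are recalled in Definition 3.2.

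\sub{1.3. The results.} The first theorem reduces the conjecture to one simple factor at a time.

\sub{1.3.1. Theorem.} \emph{Let $\iota:\Qb_p\to\C$ be an isomorphism. If $\fg_\iota$ surjects onto every simple factor of $\fs_\C$, then $G_{A,p}=H_{A,\Q_p}$.}

\sub{1.3.2. Main Theorem (Vasiu, [Va, Thm. 1.3.4]).} \emph{Suppose that every $(H_j,X_j)$ has one of the types below. Then Conjecture 1.1.1 holds for $A$.}
\begin{itemize}
\item[\textbf{(a)}] \emph{Non-special $A_n$.}
\item[\textbf{(b)}] \emph{$B_n$.}
\item[\textbf{(c)}] \emph{$C_n$, where $n$ is odd.}
\item[\textbf{(d)}] \emph{$D_n^\HH$, where $n\ge5$ is odd and $2n$ is not of the form $\binom{2^{m+1}}{2^m}$ with $m\in\mathbb N$.}
\item[\textbf{(d$'$)}] \emph{Non-inner $D_{2n}^\HH$, where $n$ is an odd prime.}
\item[\textbf{(e)}] \emph{$D_n^\R$, where $n\ge4$.}
\end{itemize}

\sub{1.3.3. Corollary (Commelin, [Co1]).} \emph{If Conjecture 1.1.1 holds for two abelian varieties $A_1$ and $A_2$ over $E$, then it holds for $A_1\times A_2$.}

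\sub{1.4. Earlier work.} The hardest step of [Va] is its Theorem 7.2, which is essentially Theorem 1.3.1 in the absence of $D_4^\HH$ factors. To prove it, Vasiu constructs embeddings of Shimura pairs of each type into unitary ones [Va, Sect. 4]. He realizes Frobenius tori in forms of the unitary groups by a theorem of Zink [Zi], and uses these tori to bound the center of the Mumford--Tate group. Commelin [Co1] treats all types. His proof combines Deligne's construction [De2, Prop. 2.3.10] and Faltings's theorem with a compatibility theorem [Co2], which rests on Kisin's work on mod $p$ points of Shimura varieties [Ki]. Together with [Va, Thm. 7.1], this is the shortest earlier route to the Main Theorem that we know.

\sub{1.4.1. What is borrowed.} The idea of applying Faltings's theorem to auxiliary abelian varieties comes from [Va] and [Co1]. Lemma 2.2 is a form of the shifting process of [Va, Subsect. 5.4]; see also [No]. The equality of connected centers in Lemma 2.1 is known [Va, Thm. 1.3.1], [UY], and a Hodge cocharacter inside $G_{A,p}$ appears in [Va, 3.4.1]. Hodge--Tate weights at all embeddings are used systematically in [Pa] for the related problem of lifting Galois representations. Part II of the proof of Proposition 3.3 adapts [Pi, Sect. 3], and Part III proves a special case of [Zi, Thm. 4.4] by the method of [Ta2]. In Section 4, the grading argument for the orthogonal types is of the kind used in [Za], and the cases (c), (d), and (d$'$) follow [Va, Thm. 7.1].

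\sub{1.5. On the proofs.} Theorem 1.1.3 concerns the full groups, and two modules that are isomorphic for $\fg_\iota$ may differ by a central character. Most of the work in the earlier proofs goes into controlling this character.

We avoid the problem as follows. We realize each suitable $\fs_\C$-module $U$ in the homology of an abelian variety, with a central character given by a fixed rule in terms of the eigenvalues of the elements $\tau x$ on $U$ (Proposition 2.4). By Hodge--Tate theory, the single algebra $\fg_\iota$ contains a conjugate of \emph{every} $\tau x$ (Lemma 2.1). Hence isomorphic $\fg_\iota$-modules automatically get the same central character. The outcome is Theorem 2.5, a version of Faltings's theorem for derived algebras. Its proof involves one prime $p$, no Frobenius elements, and no distinction of types.

Theorem 1.3.1 follows at once, and Section 4 verifies its hypothesis by representation theory. Proposition 3.3 is needed only in case (a), because the non-special types are defined by means of tori over $\Q$. No result of [Va], [Co1], [Co2], [Ki], or [Zi] is used.

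\section*{2. Admissible modules and the proof of Theorem 1.3.1}

In this section we fix $\iota:\Qb_p\to\C$ and write $\fg:=\fg_\iota$. Of the five theorems of Subsection 1.1, only the first three are used here.

\sub{2.1. Lemma.} \emph{For every $\tau\in\Gamma$, the algebra $\fg$ contains an $H_A(\C)$-conjugate of $\tau x$. Moreover, $\Lie(G_{A,\iota})=\fz_\C\oplus\fg$.}

\pf We view $\C$ as a subfield of the completion $\C_p$ of $\Qb_p$ via $\iota^{-1}$. This fixes an embedding $\Qb\hookrightarrow\Qb_p$. The Hodge decomposition, and the Hodge--Tate decomposition at this embedding (with a generator of $\Z_p(1)$ chosen), give two isomorphisms
$$W_A\otimes\C_p\longrightarrow \operatorname{gr}H_1^{\mathrm{dR}}(A_{\Qb})\otimes_{\Qb}\C_p.$$
They pull the grading back to $\mu_A$ and to the Hodge--Tate cocharacter, respectively. Both send each tensor fixed by $H_A$ to the class in degree $0$ of its de Rham component; for the second this is Theorem 1.1.4. As $H_A$ is the stabilizer of these tensors, the two isomorphisms differ by an element of $H_A(\C_p)$.

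The Hodge--Tate cocharacter factors through $G_{A,p}$ over $\C_p$ (see [Se1, 1.4]). Conjugacy classes of cocharacters do not change under an extension of algebraically closed fields. Hence $G_{A,\iota}$ contains an $H_A(\C)$-conjugate of $\mu_A$. The same holds with $\tau^{-1}\iota$ in place of $\iota$, so $G_{A,\iota}=\tau G_{A,\tau^{-1}\iota}$ contains a conjugate of $\tau\mu_A$. Its differential is $\tau z+y$, where $y$ is conjugate to $\tau x$.

By Theorem 1.1.3, $\Lie(G_{A,\iota})$ is the sum of $\fg$ and of its center, and this center commutes with $H_{A,\C}$ and so lies in $\fz_\C$. Therefore $y\in\fg$ and $\tau z\in\Lie(G_{A,\iota})$. We conclude by 1.2 (ii). \eop

\medskip
We call a complex abelian variety $B$ \emph{subordinate} to $A$ if $W_B$ is equipped with an action of $\fs$ such that $d\mu_B-x\in\Lie(Z)_\C$ for some $\Q$-torus $Z\subseteq\GL(W_B)$ that commutes with $\fs$. A product of subordinate varieties is subordinate.

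\sub{2.2. Lemma.} \emph{If $B$ is subordinate to $A$, then $B$ is defined over a number field. The triple $(\fs,x,\fg)$ does not change when $A$ is replaced by $C:=A\times B$, where $\fs$ acts diagonally on $W_C$.}

\pf The cocharacter $\mu_C$ factors through the $\Q$-group with Lie algebra $\fz\oplus\Lie(Z)\oplus\fs$. Thus $\Lie(H_C^{\der})\subseteq\fs$, and equality holds because $H_C\to H_A$ is surjective. The component of $d\mu_C$ in $\fs_\C$ is $x$, and the identity component of the kernel of $H_C\to H_A$ is a torus.

Let $E_1\supseteq E$ be a finitely generated field of definition of $B$. Spread $B$ out to an abelian scheme over a smooth connected $\Qb$-variety $Y$ with function field $E_1\Qb$. Its monodromy group lies in the image of $\Gal(\overline{E_1}/E_1\Qb)$, and this Galois group acts trivially on $W_A\otimes\Q_p$. By Theorem 1.1.2 for $C$, a subgroup of finite index of the monodromy group lies in the above torus. But the connected algebraic monodromy group is semisimple [De1, Cor. 4.2.9], so the monodromy is finite. By the theorem of the fixed part [De1, Cor. 4.1.2], the variation of Hodge structure is constant on a finite cover of $Y$. Hence $B$ is isomorphic to the fibre at a point of $Y(\Qb)$.

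Finally, $\Lie(G_{C,\iota}^{\der})$ lies in $\fs_\C$, and it equals $\fg$ because $G_{C,p}\to G_{A,p}$ is surjective. \eop

\sub{2.3. Admissible modules.} A simple $\fs_\C$-module $U$ is \emph{admissible} if every $\tau x$ has at most two eigenvalues on it. By 1.2 (i) and the simplicity of $U$, either $\tau x$ acts as $0$, or it has two eigenvalues which differ by $1$. These are rational, since the trace is $0$. We define
$$c(U,\tau):=\begin{cases}
-a&\text{if $\tau x$ has the eigenvalues $a$ and $a+1$ on $U$,}\\
1&\text{if $\tau x$ acts as $0$ and $\tau(i)=i$,}\\
0&\text{if $\tau x$ acts as $0$ and $\tau(i)=-i$.}
\end{cases}$$
Thus $\tau x+c(U,\tau)$ is a projector of $U$. We record two facts.

\smallskip
\textbf{(a)} \emph{Whether a simple $\fs_\C$-module $U$ is admissible, and the numbers $c(U,\tau)$, depend only on the $\fg$-module $U$.} This follows from Lemma 2.1.

\smallskip
\textbf{(b)} \emph{Every simple factor $\ff$ of $\fs_\C$ has a non-trivial admissible module.} Indeed, take a simple submodule of $W_{A,\C}$ on which $\ff$ acts non-trivially. It is a tensor product $U\otimes U'$, where $U$ is a simple $\ff$-module and $\ff$ kills $U'$. Each $\tau x$ has at most two eigenvalues on $U\otimes U'$, and hence on $U$.

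\medskip
The next statement is Deligne's construction [De2, Prop. 2.3.10], with the choices made by the above rule.

\sub{2.4. Proposition.} \emph{Let $U$ be admissible. There exist $B$ subordinate to $A$ and an embedding of $\fs_\C$-modules $U\subseteq W_{B,\C}$ such that, for all $\tau\in\Gamma$, the projector $\tau(d\mu_B)$ preserves $U$ and acts on it as $\tau x+c(U,\tau)$.}

\pf Choose a model $W$ of the module $U$ over a number field $F\subseteq\C$ that contains $i$, and view $W$ as a $\Q$-vector space. Then $W_\C=\bigoplus_{\sigma:F\to\C}W_\sigma$, and $W_{\mathrm{id}}=U$.

If $\sigma=\tau^{-1}|_F$, then the eigenvalues of $x$ on $W_\sigma$ are those of $\tau x$ on $U$. So $c_\sigma:=c(U,\tau)$ depends only on the pair $([W_\sigma],\sigma(i))$, where brackets denote isomorphism classes of $\fs_\C$-modules. Let $c:=(c_\sigma)\in F\otimes\C$. Then $y:=x+c$ is a projector of $W_\C$, and $\tau y$ acts on $U$ as $\tau x+c(U,\tau)$. As $\bar x=-x$, we have $c_{\bar\sigma}=1-c_\sigma$ and hence $\bar y=1-y$. Thus $y$ is the projector onto $W^{-1,0}$ for a Hodge structure $h$ on $W$ of type $\{(-1,0),(0,-1)\}$.

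We check that $h$ is polarizable. By 1.2 (i), $\fs_\R$ is an inner form of its compact form, so $W_{\bar\sigma}$ is dual to $W_\sigma$. Hence complex conjugation acts on the $\Gamma$-orbit of $([U],i)$ by $([U'],\pm i)\mapsto([U'^*],\mp i)$. This map commutes with $\Gamma$ and has no fixed point. So the field of definition $F_0\subseteq F$ of $([U],i)$ is a CM field, and $c\in F_0\otimes\C$.

Let $P\subseteq\GL(W)$ be the $\Q$-group generated by the semisimple group attached to the action of $\fs$ and by the torus $\{t\in F_0^\times\mid t\bar t=1\}$. For $\theta\in\R$ we have
$$h(e^{i\theta})=\exp(2i\theta x)\exp(i\theta(2c-1))\in P(\R).$$
The torus is central and is compact over $\R$, so 1.2 (i) shows that $\Ad h(i)$ is a Cartan involution of $P_\R$. By [De2, 1.1.15], $W_\R$ therefore has a $P$-invariant form $\psi$ such that $\psi(\,\cdot\,,h(i)\,\cdot\,)$ is symmetric and positive definite. Such forms make up an open subset of the space of $P$-invariant alternating forms, and this space is defined over $\Q$. So $\psi$ can be taken rational, and it polarizes $h$.

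Hence $(W,h)$ is the homology of a complex abelian variety $B$. It is subordinate to $A$, with $Z$ the torus $F^\times$. \eop

\sub{2.5. Theorem.} \emph{If $U$ and $U'$ are admissible, then $\Hom_\fg(U,U')=\Hom_{\fs_\C}(U,U')$. In particular, admissible modules are simple $\fg$-modules.}

\pf Let $B$ and $B'$ be given by Proposition 2.4. By Lemma 2.2 we can replace $A$ by $A\times B\times B'$. Then $U$ and $U'$ are $H_{A,\C}$-submodules of $W_{A,\C}$, on which $\tau z$ acts by the scalars $c(U,\tau)$ and $c(U',\tau)$. Recall that the $\tau z$ span $\fz_\C$. By Theorem 1.1.3 and Lemma 2.1, a linear map between these submodules that commutes with $\fz_\C$ and $\fg$ also commutes with $\fs_\C$.

As $\fz_\C$ acts on $U$ by scalars, we get $\End_\fg(U)=\C$. So $U$, and likewise $U'$, is a simple $\fg$-module. A non-zero $\fg$-linear map $U\to U'$ is thus an isomorphism. By 2.3 (a) we then have $c(U,\tau)=c(U',\tau)$ for all $\tau$. Hence the map commutes with $\fz_\C$, and therefore with $\fs_\C$. \eop

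\sub{2.6. Proofs of 1.3.1 and 1.3.3.} By Lemma 2.1, for Theorem 1.3.1 it suffices to show that $\fg=\fs_\C$. Each simple factor of $\fs_\C$ is the isomorphic image of a unique simple ideal of $\fg$. If $\fg\ne\fs_\C$, then two distinct factors $\ff$ and $\ff'$ come from the same ideal. The image of $\fg$ in $\ff\times\ff'$ is then the graph of an isomorphism. Take a non-trivial admissible $\ff$-module $U$, and transport it by this isomorphism to an $\ff'$-module $U'$. The $\fg$-modules $U$ and $U'$ are isomorphic, so $U'$ is admissible by 2.3 (a). By Theorem 2.5 they are isomorphic $\fs_\C$-modules. This is absurd, as $\ff$ kills $U'$ but not $U$.

For Corollary 1.3.3, let $A=A_1\times A_2$. The subgroup $H_A$ of $H_{A_1}\times H_{A_2}$ surjects onto both factors, so each simple factor of $\fs_\C$ is a simple factor for $A_1$ or for $A_2$. As $G_{A,p}$ surjects onto $G_{A_1,p}$ and $G_{A_2,p}$, Theorem 1.3.1 applies. \eop

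\section*{3. Frobenius tori and non-special $A_n$ types}

Lemma 3.1 allows us to change the prime $p$ in the cases (a) and (d$'$). The rest of the section concerns only the case (a). We recall that an endomorphism of an abelian variety over a finite field has a rational trace, which is the same on all Tate modules and on the Dieudonn\'e module.

\sub{3.1. Lemma.} \emph{Let $j\in J$. The rank of the image of $\fg_\iota$ in a simple factor $\ff$ of $\Lie(H_j)_\C$ is independent of $p$, $\iota$, and $\ff$.}

\pf Since $\fg_{\tau\iota}=\tau\fg_\iota$, it suffices to fix $\ff$ and to compare two pairs $(p,\iota)$ and $(p',\iota')$. Let $U$ be a non-trivial admissible $\ff$-module. By Proposition 2.4 and Lemma 2.2 we can assume that $U=eW_{A,\C}$ for an idempotent $e\in\End(A)\otimes\C$. Choose $v\nmid pp'$ as in Theorem 1.1.5 for both $p$ and $p'$, and let $\pi$ be the Frobenius endomorphism of the reduction of $A$ at $v$. The traces of the elements $e\pi^m$ are the same for $\iota$ and $\iota'$, hence so are the eigenvalues of $\pi$ on $U$. In both cases, the rank in question is the dimension of the Zariski closure of $\pi^\Z$ in $\mathrm{PGL}(U)$. This is the rank of the group generated by the ratios of these eigenvalues. \eop

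\sub{3.2. Definition.} Let $(H_j,X_j)$ be of type $A_n$. Consider an embedding of a Shimura pair $(H_1,X_1)$ into the Siegel pair of a symplectic $\Q$-vector space $(W,\psi)$, such that:
\begin{itemize}
\item the adjoint of $(H_1,X_1)$ is $(H_j,X_j)$, and $H_1$ is the smallest $\Q$-subgroup through which all elements of $X_1$ factor;
\item each simple $\Lie(H_1^{\der})_\C$-submodule of $W_\C$ is the standard module of a simple factor, or its dual.
\end{itemize}
Let $D:=\End_{H_1}(W)$. A \emph{twist} is a $D$-module $W'$ with an alternating form $\psi'$ which admits a $D$-linear similitude to $(W,\psi)$ over $\R$ and over every $\Q_p$. Let $\tilde H'$ be the group of $D$-linear similitudes of $(W',\psi')$. Thus twists correspond to the locally trivial classes in the Galois cohomology of the group of $D$-linear similitudes of $(W,\psi)$.

Let $q$ be a prime. An \emph{MT pair} consists of a $\Q$-torus $T\subseteq\tilde H'$ and a connected reductive subgroup $G_1\subseteq H_{1,\Q_q}$ such that:
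\begin{itemize}
\item[\textbf{(i)}] $T$ is the smallest $\Q$-subgroup through which some set of complex cocharacters factors, each of which is carried by a $D$-linear similitude $W'_\C\to W_\C$ to the Hodge cocharacter of a point of $X_1$;
\item[\textbf{(ii)}] some $D$-linear similitude $W'\otimes\Q_q\to W\otimes\Q_q$ carries $T_{\Q_q}$ to a maximal torus of $G_1$;
\item[\textbf{(iii)}] the commutant of $G_1$ in $\End(W\otimes\Q_q)$ is $D\otimes\Q_q$.
\end{itemize}
The pair $(H_j,X_j)$ is \emph{non-special} if the embedding and $q$ can be chosen so that, for every twist and every MT pair $(T,G_1)$, the adjoint group of $G_1$ has a simple factor of type $A_n$ over $\Qb_q$.

This is [Va, Def. 6.1], except that we omit some further requirements on the embedding. Omitting them can only enlarge the class of non-special pairs.

\sub{3.3. Proposition.} \emph{Let $(H_j,X_j)$ be of non-special $A_n$ type with $n\ge2$. Let $q$ be as in Definition 3.2, and let $\iota:\Qb_q\to\C$. Then $\fg_\iota$ surjects onto some simple factor of $\Lie(H_j)_\C$.}

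\pf The image of $X_1$ in $X_j$ is a union of connected components, and $H_j(\Q)$ is dense in $H_j(\R)$. So after changing the identification $H_1^{\ad}=H_j$ by an inner automorphism, the point of $X_j$ defined by $h_A$ lifts to $X_1$. The lift defines an abelian variety $B$ with $W_B=W$, polarized by $\pm\psi$. It is subordinate to $A$, with $\fs$ acting through $\Lie(H_j)$. By Lemma 2.2, $B$ is defined over a number field, $\Lie(G_{B,\iota}^{\der})$ is the image of $\fg_\iota$ in $\Lie(H_j)_\C$, and $H_B$ contains $H_1^{\der}$. Thus $H_B$ is normal in $H_1$, so $H_B=H_1$ and $D=\End(B)$.

It suffices to find a twist and a torus $T$ such that $(T,G_{B,q})$ is an MT pair. Indeed, $\Lie(G_{B,\iota}^{\der})$ then has an ideal of type $A_n$, which must map isomorphically onto some simple factor of $\Lie(H_j)_\C$. We proceed in four parts.

\sub{Part I. The torus.} Let $K$ be the center of $D$. We have
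$$W_\C=\bigoplus_{\sigma:K\to\C}U_\sigma\otimes\C^{d_\sigma},$$
where $U_\sigma$ is a simple $H_{1,\C}$-module of dimension $n+1$ and $\C^{d_\sigma}$ is a simple $D\otimes\C$-module. The Rosati involution $*$ is positive, so it induces complex conjugation on $K$. Thus $U_{\bar\sigma}$ is dual to $U_\sigma$ as an $\fs_\C$-module, and $\bar\sigma\neq\sigma$ because $n\ge2$. Let $r_\sigma$ be the multiplicity of the weight $1$ of $\mu_B$ on $U_\sigma$.

Enlarge $E$ so that it contains all $\sigma(K)$, so that $B$, $D$, and the polarization are defined over it, and so that Theorem 1.1.5 applies to $B$. Choose $v$ as in that theorem for $G_{B,q}$, with $E_v=\Q_l$ for a prime $l\ne q$. This is possible since such primes $v$ have density $1$. Note that $l$ splits completely in $K$.

Let $\pi$ be the Frobenius endomorphism of the reduction $B_v$, and put
$$L:=K[\pi]\subseteq\End(B_v),\qquad R:=D\otimes_KL.$$
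As $\pi\pi^*=l$, the algebra $L$ is stable under $*$. So it is a product of CM fields, on which $*$ is complex conjugation. Let $T$ be the Zariski closure of $\pi^\Z$ in the $\Q$-torus $L^\times$. Then $T_{\Q_q}$ is a maximal torus of $G_{B,q}$.

By Theorems 1.1.3 and 1.1.6, $U_\sigma$ is a tensor product of minuscule modules for the simple factors of $G_{B,\iota}^{\der}$. Its weights thus have multiplicity $1$, and $\pi$ has $n+1$ distinct eigenvalues on it. Hence each $\sigma$ has $n+1$ extensions $\phi:L\to\C$. Comparing traces, we get:

\smallskip
$(\star)$ \emph{Over an algebraic closure of the coefficient field, each Tate module of $B_v$, and also its covariant Dieudonn\'e module, contains each simple $R$-module exactly once.}

\smallskip
A cocharacter of $L^\times$ is a function from $\Hom(L,\C)$ to $\Z$. We say that it has \emph{signature $r$} if its values lie in $\{0,1\}$ and, for each $\sigma$, their sum over the extensions of $\sigma$ is $r_\sigma$. Identify $\Qb_l$ with $\C$ so that the resulting valuation $\ord$ of $\C$ induces $v$ on $E$, and normalize it by $\ord(l)=1$. The formula $\nu(\phi):=\ord\phi(\pi)$ defines a rational cocharacter $\nu$ of $T$.

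\sub{Part II. Generating $T$.} We show that
$$\sum_{\phi\text{ extends }\sigma}\nu(\phi)=r_\sigma,\leqno(1)$$
and that $T$ is the smallest $\Q$-subgroup containing all cocharacters of $T$ of signature $r$.

Representations of $G_{B,l}$ are crystalline at $v$. So $D_{\mathrm{cris}}$ is a fibre functor on them, with values in weakly admissible filtered $\varphi$-modules over $\Q_l$ (see [Fo]). Its automorphism group $G'$ is a form of $G_{B,l}$. It acts faithfully and $D$-linearly on the Dieudonn\'e module
$$M:=D_{\mathrm{cris}}(W\otimes\Q_l)=H_1^{\mathrm{dR}}(B_{E_v}),$$
and it contains $\varphi=\pi^{-1}$. Thus $T_{\Q_l}$ is a torus of $G'$, and it is maximal by Theorem 1.1.5. The filtrations are split by the inverse of a cocharacter $\mu'$ of $G'$ over $\Q_l$ (see [SR, IV.2.4]). The weights of $\mu'$ on $M$ are $0$ and $1$, and the part of weight $1$ is isomorphic to $\Lie(B_{E_v})$ as a $D$-module. Hence all $G'(\C)$-conjugates of $\mu'$ that factor through $T$ have signature $r$. Formula (1) is the equality of the Newton and Hodge numbers of the summand of $M$ on which $K$ acts via $\sigma$.

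Let $N$ be the smallest normal subgroup of $G'$ containing the image of $\mu'$. The above conjugates form a Weyl group orbit, and they span the rational cocharacter group of $T\cap N$. A representation of $G'/N$ has trivial filtration, so by weak admissibility all its slopes are $0$. Thus $\nu$ factors through $N$, and it is a rational combination of cocharacters of $T$ of signature $r$.

Let now $\chi$ be a character of $T$ that kills all $\Gamma$-conjugates of these cocharacters. Then $\chi$ kills all $\Gamma$-conjugates of $\nu$, so the algebraic number $\chi(\pi)$ is a unit at all primes above $l$. It is a product of integral powers of the Weil numbers $\phi(\pi)$. So it is a unit at the other primes too, and its archimedean absolute values are all equal. By the product formula and Kronecker's theorem it is a root of unity. As $\pi^\Z$ is dense in the torus $T$, we get $\chi=1$, as required.

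\sub{Part III. The twist.} By $(\star)$, the algebra $R$ splits at all finite primes of $L$. As $L$ has no real primes, $R$ is a product of matrix algebras over the factors of $L$. Let $W'$ be the direct sum of the simple $R$-modules, each taken once.

For a prime $u$ of $L$ above $l$, let $\Sigma_u$ be the set of those $\phi$ for which $\ord\circ\,\phi$ induces $u$. The number $a_u:=\sum_{\phi\in\Sigma_u}\nu(\phi)$ is the valuation of $N_{L_u/\Q_l}(\pi)$, so it is a non-negative integer. We have $a_u+a_{u^*}=|\Sigma_u|$. Since $l$ splits in $K$, we have $u^*\ne u$, and all $\phi\in\Sigma_u$ extend the same $\sigma$. Hence there is a CM type $\Phi$ of $L$ with $|\Phi\cap\Sigma_u|=a_u$ for all $u$, and by (1) its characteristic function has signature $r$.

Let $B'$ be the CM abelian variety with $W_{B'}=W'$ whose Hodge cocharacter is this function. It is defined, with its action of $R$, over a number field $E'\supseteq E$. We can assume that it has good reduction $B'_0$ at the prime induced by $\ord$, with residue field $\mathbb F_{l^m}$. By the Shimura--Taniyama formula [Ta2, Lem. 5], the Frobenius of $B'_0$ is an element $\pi'\in L$ with
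$$\ord\phi(\pi')=m\,|\Phi\cap\Sigma_u|/|\Sigma_u|=\ord\phi(\pi^m)\qquad\text{for }\phi\in\Sigma_u.$$
As in Part II, $\pi'/\pi^m$ is a root of unity. After enlarging $E'$ we have $\pi'=\pi^m$. Then all $R$-linear maps between the Tate modules of $B'_0$ and $B_v$ commute with Frobenius. By Tate's theorem [Ta1] and $(\star)$, the $L$-module $\Hom_R(B'_0,B_v\otimes\mathbb F_{l^m})$ is free of rank $1$, and a generator $\alpha$ is an isogeny.

Pull the polarization of $B_v$ back via $\alpha$. We get a polarization $\lambda\in\Hom_R(B'_0,B_0'^\vee)$, where $R$ acts on duals through $*$. The varieties $B'$ and $B'^\vee$ have isomorphic $R$-modules as homology and have the same CM type. So for $E'$ large, the injective reduction map
$$\Hom_R(B',B'^\vee)\longrightarrow\Hom_R(B'_0,B_0'^\vee)$$
is a map between free $L$-modules of rank $1$, and it is bijective. Thus $\lambda$ lifts to $B'$. The lift is symmetric, and it is a polarization because ampleness is an open condition. Let $\psi'$ be its Riemann form on $W'$.

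We check that $(W',\psi')$ is a twist. For $p\ne l$, the isogeny $\alpha$ gives an $R$-linear similitude $W'\otimes\Q_p\to W\otimes\Q_p$. In particular, $W'\cong W$ as $D$-modules. Over $\Q_l$, both forms put the $\sigma$-part in duality with the $\bar\sigma$-part. As $\bar\sigma\ne\sigma$, they are determined up to isomorphism by the $D$-modules. Over $\R$, the algebra $D$ becomes a product of complex matrix algebras, and the forms are classified by their signatures. Both $\pm\psi$ and $\psi'$ are polarizations, and $\Phi$ has signature $r$, so for both these signatures are $(r_\sigma,r_{\bar\sigma})$ (see [Ko, Lem. 4.2]).

\sub{Part IV. End of the proof.} The element $\pi$ is a $D$-linear similitude of $(W',\psi')$, so $T\subseteq\tilde H'$. The group $\tilde H'_\C$ is a product of $\mathbb G_m$ and of copies of $\GL_{n+1}$, and the conjugacy class of a cocharacter of it is determined by the weights on the $\sigma$-parts of $W'_\C$. Thus each cocharacter of $T$ of signature $r$ is carried to $\mu_B$ by a $D$-linear similitude, and Part II gives 3.2 (i). The similitude defined by $\alpha$ at $q$ gives 3.2 (ii), and Theorem 1.1.3 gives 3.2 (iii). So $(T,G_{B,q})$ is an MT pair. \eop

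\section*{4. The proof of the Main Theorem}

By Theorem 1.3.1, the Main Theorem follows from the next statement.

\sub{4.1. Theorem.} \emph{Let $(H_j,X_j)$ have one of the types listed in Theorem 1.3.2, and let $\ff$ be a simple factor of $\Lie(H_j)_\C$. Then for all $p$ and $\iota$, the image $\fk$ of $\fg_\iota$ in $\ff$ is $\ff$.}

\pf The algebra $\fk$ is semisimple. By Theorem 2.5 it acts irreducibly on each admissible $\ff$-module.

\sub{(a)} If $n=1$, then $\fk=\ff$ because $\fk\ne0$. If $n\ge2$, then $\fk$ has rank $n$ by Proposition 3.3 and Lemma 3.1. But $\fsl_{n+1}$ has no proper semisimple subalgebra of rank $n$.

\sub{(b) and (e)} Write $\ff=\fso(V)$, where $V$ has highest weight $\varpi_1$. Only the vertex $1$ occurs, and $\varpi_1^\vee$ has the eigenvalues $\pm\frac12$ on the spin module $S$ or on the half spin modules $S^\pm$. So these modules are admissible. The $\ff$-module $\bigwedge V$ is isomorphic to the Clifford algebra, that is, to $\End(S)\oplus\End(S)$ or to $\End(S^+\oplus S^-)$. By Theorem 2.5 its space of $\fk$-invariants has dimension $2$, so it is spanned by the lowest and the highest exterior power. As $\fk$ is semisimple, it kills the top exterior power of any $\fk$-submodule of $V$. Hence $V$ is a simple $\fk$-module.

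By Lemma 2.1 and 1.2 (ii), $\fk$ contains a conjugate of $\varpi_1^\vee$. It grades $V$, $\ff$, and $\fk$ in degrees $-1,0,1$. We have $\dim V_{\pm1}=1$, and the map $\ff_{-1}\to\Hom(V_1,V_0)$ is bijective. Since $V_1$ generates $V$ and is stable under $\fk_0\oplus\fk_1$, the Poincar\'e--Birkhoff--Witt theorem gives $V_0=\fk_{-1}V_1$. Thus $\fk_{-1}=\ff_{-1}$, and by symmetry $\fk_1=\ff_1$. These two spaces generate a non-zero ideal of $\ff$, so $\fk=\ff$.

\medskip
In the remaining cases $\ff$ is $\fsp(U)$ or $\fso(U)$. The coweights that occur have the eigenvalues $\pm\frac12$ on $U$, so $U$ is admissible. Thus $U=U_1\otimes\cdots\otimes U_t$, where the $U_a$ are non-trivial simple modules for the simple ideals $\fk_1,\dots,\fk_t$ of $\fk$. They are self-dual because $U$ is. By Proposition 2.4 and Lemma 2.2 we can assume that $U\subseteq W_{A,\C}$, so Theorem 1.1.6 applies to them. By [Bou, Ch. VIII, \S13], each $U_a$ is one of the following:
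\begin{itemize}
\item[(I)] the standard module of $\fsp_{2k}$ with $k\ge1$, or of $\fso_{2k}$ with $k\ge3$;
\item[(II)] the module $\bigwedge^k\C^{2k}$ of $\fsl_{2k}$ with $k\ge3$, which is orthogonal for $k$ even and symplectic for $k$ odd;
\item[(III)] a spin or half spin module, whose dimension is a power of $2$ and is at least $8$.
\end{itemize}
All these dimensions are even. Also, $\binom{2k}{k}\equiv2\pmod4$ if and only if $k$ is a power of $2$.

\sub{(c) and (d)} Here $\dim U=2n\equiv2\pmod4$. So $t=1$, and (III) is impossible. In case (II) we have $k=2^m$, so $U$ is orthogonal of dimension $\binom{2^{m+1}}{2^m}$. This is excluded in (c) because $U$ is symplectic, and in (d) by hypothesis. So we are in case (I). The invariant form on $U$ is unique up to scalars, and therefore $\fk=\ff$.

\sub{(d$'$)} Here $U$ is orthogonal of dimension $4n$, with $n$ an odd prime. So $t\le2$.

Let $t=1$. Case (III) is impossible. In case (II), $k\ge4$ is even and the prime $n$ divides $(2k)!$, which gives the contradiction $4n\le8k<\binom{2k}{k}$. So we are in case (I) and $\fk=\ff$.

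Let $t=2$. The two factors have dimensions $2$ and $2n$. The first is symplectic, hence so is the second, and the argument for (c) gives $\fk=\fsl_2\times\fsp_{2n}$. This algebra has rank $n+1<2n$. By Lemma 3.1 it therefore suffices to exclude $t=2$ for one pair $(p,\iota)$.

As the type is non-inner, the Chebotarev density theorem provides $p$, $\iota$, and an element $\tau\in\iota\Gal(\Qb_p/\Q_p)\iota^{-1}$ that preserves $\ff$ and interchanges the vertices $2n-1$ and $2n$. Since $G_{A,p}$ is defined over $\Q_p$, the element $\tau$ preserves $\fk$. If $t=2$, it preserves the unique ideal $\fsl_2$ of $\fk$, and hence the conjugacy class of $y:=\operatorname{diag}(\frac12,-\frac12)\in\fsl_2$. But $y$ has the eigenvalues $\pm\frac12$ on $U$, so in $\ff$ it is conjugate to $\varpi_{2n-1}^\vee$ or to $\varpi_{2n}^\vee$. These two classes are distinct and $\tau$ interchanges them, which is a contradiction.

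This proves Theorem 4.1, and with it the Main Theorem. \eop

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{3.4em}\setlength{\labelwidth}{2.9em}\setlength{\itemsep}{0pt}}

\item[{[Bl]}] D. Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties}, Motives (Seattle, 1991), Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994, pp. 293--308.

\item[{[Bou]}] N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6 and 7--8, Hermann, Paris, 1968 and 1975.

\item[{[Ch]}] W. C. Chi, \emph{$l$-adic and $\lambda$-adic representations associated to abelian varieties defined over number fields}, Amer. J. Math. \textbf{114} (1992), pp. 315--353.

\item[{[Co1]}] J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. \textbf{6} (2019), pp. 650--677; arXiv:1804.06840.

\item[{[Co2]}] J. Commelin, \emph{On compatibility of the $\ell$-adic realisations of an abelian motive}, Ann. Inst. Fourier \textbf{69} (2019), pp. 2089--2120; arXiv:1706.09444.

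\item[{[De1]}] P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), pp. 5--57.

\item[{[De2]}] P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, pp. 247--289.

\item[{[De3]}] P. Deligne, \emph{Hodge cycles on abelian varieties}, Lecture Notes in Math. \textbf{900}, Springer, 1982, pp. 9--100.

\item[{[Fa]}] G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), pp. 349--366.

\item[{[Fo]}] J.-M. Fontaine, \emph{Sur certains types de repr\'esentations $p$-adiques du groupe de Galois d'un corps local; construction d'un anneau de Barsotti--Tate}, Ann. of Math. \textbf{115} (1982), pp. 529--577.

\item[{[Ki]}] M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017), pp. 819--914.

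\item[{[Ko]}] R. E. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. \textbf{5} (1992), pp. 373--444.

\item[{[No]}] R. Noot, \emph{Lifting systems of Galois representations associated to abelian varieties}, J. Ramanujan Math. Soc. \textbf{21} (2006), pp. 299--342.

\item[{[Pa]}] S. Patrikis, \emph{Variations on a theorem of Tate}, Mem. Amer. Math. Soc. \textbf{258} (2019); arXiv:1207.6724.

\item[{[Pi]}] R. Pink, \emph{$l$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. reine angew. Math. \textbf{495} (1998), pp. 187--237.

\item[{[Se1]}] J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque \textbf{65} (1979), pp. 155--188.

\item[{[Se2]}] J.-P. Serre, \emph{Lettres \`a Ken Ribet}, Collected papers, Vol. IV, no. 133, Springer, 2000.

\item[{[SR]}] N. Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. \textbf{265}, Springer, 1972.

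\item[{[Ta1]}] J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), pp. 134--144.

\item[{[Ta2]}] J. Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}, S\'em. Bourbaki, Exp. 352, Lecture Notes in Math. \textbf{179}, Springer, 1971, pp. 95--110.

\item[{[UY]}] E. Ullmo and A. Yafaev, \emph{Mumford--Tate and generalised Shafarevich conjectures}, Ann. Math. Qu\'ebec \textbf{37} (2013), pp. 255--284.

\item[{[Va]}] A. Vasiu, \emph{Some cases of the Mumford--Tate conjecture and Shimura varieties}, Indiana Univ. Math. J. \textbf{57} (2008), pp. 1--75; arXiv:math/0212066.

\item[{[Za]}] Y. G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. reine angew. Math. \textbf{341} (1983), pp. 193--220.

\item[{[Zi]}] T. Zink, \emph{Isogenieklassen von Punkten von Shimuramannigfaltigkeiten mit Werten in einem endlichen K\"orper}, Math. Nachr. \textbf{112} (1983), pp. 103--124.

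\end{list}

\end{document}
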